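\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\LL{{\mathcal L}}
\def\KK{{\mathcal K}}

\DeclareMathOperator{\BMOA}{BMOA}
\DeclareMathOperator{\VMOA}{VMOA}
\DeclareMathOperator{\wk}{wk}
\DeclareMathOperator{\wck}{wck}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Weak non-compactness on \MakeLowercase{o}--O type spaces]{The exact measure of weak non-compactness of operators on \MakeLowercase{o}--O type spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M_0,M)$ be a pair of o--O type spaces with ambient reflexive space $X$. Perfekt proved that $T:M_0\to Z$ is weakly compact precisely when an inequality $\|Tx\|_Z\le N\|x\|_X+\varepsilon\|x\|_M$ holds for every $\varepsilon>0$. For an arbitrary operator $T$ we determine the infimum of the admissible $\varepsilon$. It equals the double-limit measure of $T$, the De Blasi measure of $T^*$, and the best constant with which $T$ fixes a copy of $c_0$. It also equals the distance to the weakly compact operators once $Z$ is embedded in a space $\ell^\infty(\Gamma)$. We characterize the spaces for which this embedding can be dispensed with, and show that on $\VMOA$ the two quantities are not even comparable. Finally, the De Blasi and bidual measures of weak non-compactness coincide in $M_0^*$, but are not equivalent in $\VMOA$, in $C[0,1]$, or in $M$ when $M_0$ is non-reflexive. This answers a question of Hamhalter and Kalenda.
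\end{abstract}

\maketitle

\section{Introduction}
Consider a pair $(M_0,M)$ of o--O type in the sense of \cite{Perf13}, such as $(c_0,\ell^\infty)$, $(\VMOA,\BMOA)$, or the little and big Bloch spaces. The pair comes with a reflexive space $X\supset M$; the definitions are recalled in Section~\ref{sec:prelim}. For a closed subspace $E\subset M_0$, a Banach space $Z$ and a bounded operator $T:E\to Z$, let $\kappa(T)$ be the infimum of those $\varepsilon>0$ for which there is an $N>0$ with
\begin{equation}\label{eq:ineq}
\|Tx\|_Z\le N\|x\|_X+\varepsilon\|x\|_M,\quad x\in E.
\end{equation}
The main theorem of Perfekt \cite[Theorem 3.2]{Perf15} says that $T:M_0\to Z$ is weakly compact if and only if $\kappa(T)=0$. The purpose of this paper is to identify $\kappa(T)$ for every $T$.

Below, $\gamma$, $\omega$ and $\wk$ are the double-limit, De Blasi and bidual measures of weak non-compactness, $\fix(T)$ is the best constant with which $T$ fixes a copy of $c_0$, and $\|T\|_w$ is the distance from $T$ to the weakly compact operators.

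{
\renewcommand{\thetheorem}{\ref{thm:main}}
\begin{theorem}
For every bounded operator $T:E\to Z$ and every linear isometry $J:Z\to\ell^\infty(\Gamma)$,
\[
\kappa(T)=\gamma(T)=\omega(T^*)=\wk(T^*)=\fix(T)=\|JT\|_w.
\]
\end{theorem}
\addtocounter{theorem}{-1}
}

Perfekt's theorem is the statement that the first two numbers vanish together. No approximation hypothesis is imposed on $(M_0,M)$. There is a companion result for operators on $M$, which needs no weak-star continuity and in which $\ell^\infty$ replaces $c_0$; see Corollary~\ref{cor:M}.

The closest quantitative results concern other spaces. Kruli\v sov\'a \cite{Krul17} quantified Pe\l czy\'nski's property (V) for $C_0(\Omega)$, and Acuaviva and Nasseri \cite{AN26} proved that $\|T^*\|_w=\fix(T)$ for operators between $C(K)$-spaces. In the metrizable case, $\|T\|_w\le2\|T^*\|_w$ for such operators by \cite{CCN26}. For duals of subspaces of $c_0$, see \cite{KS15}. On $\VMOA$ and $\BMOA$, two-sided estimates are known for particular classes of operators, for instance the Volterra-type operators of \cite{LMN11}.

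One would like to remove $J$ from Theorem~\ref{thm:main} and obtain the distance formula $\|T\|_w=\kappa(T)$. Proposition~\ref{prop:dist} determines the spaces $E$ on which this is possible, the little Bloch space being one of them. On $\VMOA$ the formula fails by more than any constant factor, even if the approximation is allowed to be non-linear and to take place in $\BMOA$.

{
\renewcommand{\thetheorem}{\ref{thm:vmo}}
\begin{theorem}
There are constants $c,C>0$ and operators $T_k:\VMOA\to\VMOA$, $k\ge1$, such that
\[
\|T_kf\|_{\BMOA}\le C\|f\|_{H^2}+\frac Ck\|f\|_{\BMOA},\quad f\in\VMOA,
\]
while $\omega_{\BMOA}(T_kB_{\VMOA})\ge c$. In particular, $\kappa(T_k)\to0$ and $\|T_k\|_w\ge c$.
\end{theorem}
\addtocounter{theorem}{-1}
}

Saksman and Tylli \cite{ST08} showed that $H^1$ lacks the weakly compact approximation property, from which one can deduce that the distance formula fails on $\VMOA$ for suitably renormed range spaces. The new features here are that the operators act on $\VMOA$ itself, and that the lower bound holds for the De Blasi measure.

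The latter point bears on a known problem. The measures $\omega$ and $\wk$ are inequivalent in a space constructed for the purpose \cite{AT90}, \cite{AC09}, but they agree in $c_0$, in $L^1$, and in preduals of von Neumann algebras \cite{KKS13}, \cite{HKPP20}. Hamhalter and Kalenda \cite[Problem 1]{HK19} asked whether they are inequivalent in some classical space; the question is repeated in \cite{HKPP20} and \cite{Kal25}. We shall see that they always agree in $E^*$. Theorem~\ref{thm:vmo} shows that they are inequivalent in $\VMOA$, and in the big spaces inequivalence is the rule.

{
\renewcommand{\thetheorem}{\ref{thm:big}}
\begin{theorem}
Let $Z$ be $C[0,1]$, $\ell^\infty$, or any space $M$ for which $M_0$ is non-reflexive. For every $\delta>0$ there is a set $A\subset B_Z$ with $\omega(A)\ge1-\delta$ and $\gamma(A)\le\delta$. For a compact metrizable space $K$, the measures $\omega$ and $\gamma$ are equivalent in $C(K)$ if and only if some derived set of $K$ of finite order is empty.
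\end{theorem}
\addtocounter{theorem}{-1}
}

Section~\ref{sec:prelim} fixes the notation and lists the results that we quote. The general theorems are proven in Section~\ref{sec:results}. Section~\ref{sec:examples} treats concrete spaces and contains the two counterexamples.

\section{Definitions and preliminaries}\label{sec:prelim}
Scalars may be real or complex, and $B_Z$ denotes the closed unit ball of $Z$. Let $X$ be a reflexive Banach space, $Y$ a Banach space, and $\LL$ a set of bounded operators $L:X\to Y$. We suppose that $\LL$ carries a locally compact Hausdorff topology for which $L\mapsto Lx$ is continuous for each $x\in X$. Following \cite{Perf13}, put
\begin{gather*}
M=\Big\{x\in X:\ \|x\|_M:=\sup_{L\in\LL}\|Lx\|_Y<\infty\Big\},\\
M_0=\Big\{x\in M:\ \lim_{L\to\infty}\|Lx\|_Y=0\Big\},
\end{gather*}
where $L\to\infty$ means that $L$ leaves every compact set. It is assumed that $\|\cdot\|_M$ is a norm dominating a multiple of $\|\cdot\|_X$. Throughout, $E$ is a closed subspace of $M_0$ and $j:E\to X$ is the inclusion. We use repeatedly that, by the uniform boundedness principle,
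\begin{equation}\label{eq:ub}
\sup_{L\in\KK}\|L\|_{X\to Y}<\infty\quad\text{for every compact }\KK\subset\LL.
\end{equation}

As in \cite{Perf15}, the failure of \eqref{eq:ineq} is detected by sequences. If $0<c<\kappa(T)$, there are unit vectors $x_n\in E$ with $\|Tx_n\|_Z>n\|x_n\|_X+c$, and these must tend to zero in $X$. It follows that
\begin{equation}\label{eq:seq}
\kappa(T)=\sup\Big\{\varlimsup_n\|Tx_n\|_Z:\ x_n\in B_E,\ \|x_n\|_X\to0\Big\}.
\end{equation}
Thus $\kappa$ is a seminorm, and $\kappa(T)\le\|T\|$. For a bounded set $A\subset E^*$ we write $\kappa(A)$ for the value of $\kappa$ at the operator $x\mapsto(f(x))_{f\in A}\in\ell^\infty(A)$.

For a non-empty bounded subset $A$ of a Banach space $Z$, define
\begin{align*}
\omega(A)&=\inf\{\rho>0:\ A\subset D+\rho B_Z\text{ for a weakly compact }D\subset Z\},\\
\wk(A)&=\sup\{\dist(\xi,Z):\ \xi\in\overline A^{w^*}\subset Z^{**}\},\\
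\gamma(A)&=\sup\big|\lim_n\lim_mz_m^*(z_n)-\lim_m\lim_nz_m^*(z_n)\big|.
\end{align*}
The last supremum runs over the sequences $(z_n)\subset A$ and $(z_m^*)\subset B_{Z^*}$ for which the limits exist. We write $\omega_Z$ when the space needs to be specified. Further, $\wck(A)$ is the supremum, over sequences in $A$, of the distance between $Z$ and the set of their weak-star cluster points in $Z^{**}$. Each of the four quantities vanishes exactly on the relatively weakly compact sets, and
\begin{equation}\label{eq:AC}
\wck(A)\le\wk(A)\le\gamma(A)\le2\wck(A),\qquad\wk(A)\le\omega(A);
\end{equation}
see \cite[Theorem 2.3]{AC09} and \cite[Section 2]{KKS13}. A bounded operator $S$ increases $\omega$ and $\gamma$ by at most the factor $\|S\|$.

The measure of an operator means the measure of the image of the unit ball. Note that $\omega(T)\le\|T\|_w$. Finally, $\fix(T)$ is the supremum of those $c\ge0$ for which some $U:c_0\to E$ satisfies $\|U\|\le1$ and $\|TUa\|_Z\ge c\|a\|_\infty$ for all $a\in c_0$.

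We shall need Rosenthal's lemma \cite[Lemma I.4.1]{DU77} in the following form. If $(\nu_n)$ is a bounded sequence of finitely additive measures on the subsets of $\N$ and $\delta>0$, then there is an infinite set $\Lambda\subset\N$ such that $|\nu_n|(\Lambda\setminus\{n\})<\delta$ for all $n\in\Lambda$.

\section{Results and Proofs}\label{sec:results}
We begin with a sharp form of the extraction procedure of \cite[Theorem 3.1]{Perf15}, which goes back to Le\u\i bov in the case of $VMO$. Rosenthal's lemma allows us to keep track of a sequence of functionals at the same time.

\begin{theorem}\label{thm:c0}
Let $F=E$ or $F=M$. Suppose that $x_n\in B_E$, that $\|x_n\|_X\to0$, and that $(f_n)\subset F^*$ is bounded with $\inf_n|f_n(x_n)|>c>0$. Let $\delta>0$. After passing to a subsequence, there are numbers $\lambda_n\ge c$ and an operator $U:\ell^\infty\to M$ with $\|U\|\le1$ and $U(c_0)\subset E$, such that
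\begin{equation}\label{eq:diag}
|f_n(Ua)-\lambda_na_n|\le\delta\|a\|_\infty,\quad n\ge1.
\end{equation}
This holds for all $a\in c_0$, and for all $a\in\ell^\infty$ if $F=M$.
\end{theorem}
\begin{proof}
Multiplying each $x_n$ by a unimodular scalar, we may assume that $f_n(x_n)\ge(1+\eta)c$ for some $\eta>0$. We choose inductively a subsequence, still denoted by $(x_n)$, and compact sets $\emptyset=\KK_0\subset\KK_1\subset\cdots$ such that $\|x_n\|_X\le2^{-n}$ and
\[
\|Lx_n\|_Y\le\eta2^{-n}\quad\text{if }L\in\KK_{n-1}\text{ or }L\notin\KK_n.
\]
Here $x_n$ is chosen first, by \eqref{eq:ub}, and then $\KK_n$, using that $x_n\in M_0$. Any given $L$ belongs to at most one of the sets $\KK_n\setminus\KK_{n-1}$, so $\sum_n\|Lx_n\|_Y\le1+\eta$. Therefore the series
\[
Ua=\frac1{1+\eta}\sum_na_nx_n,
\]
which converges in $X$, defines a contraction $U:\ell^\infty\to M$. It maps finitely supported sequences, and hence all of $c_0$, into $E$. Put $\lambda_n=f_n(Ue_n)\ge c$.

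If $F=M$, then $f_n\circ U\in(\ell^\infty)^*$ is a finitely additive measure $\nu_n$ on $\N$. If $F=E$, let $\nu_n$ be the measure given by $f_n\circ U|_{c_0}\in\ell^1$. In either case $\nu_n(\{n\})=\lambda_n$. Take $\Lambda$ from Rosenthal's lemma, restrict $U$ to the sequences supported on $\Lambda$, and renumber.
\end{proof}

This already gives the version of the main theorem for sets of functionals.

\begin{theorem}\label{thm:sets}
For every non-empty bounded set $A\subset E^*$,
\[
\wck(A)=\wk(A)=\omega(A)=\kappa(A).
\]
\end{theorem}
\begin{proof}
Suppose that $|f(x)|\le N\|x\|_X+\varepsilon\|x\|_M$ for all $f\in A$ and $x\in E$. Regard $E$ as the diagonal of $X\oplus E$, normed by $N\|\cdot\|_X+\varepsilon\|\cdot\|_M$. The Hahn--Banach theorem then splits each $f\in A$ as
\begin{equation}\label{eq:split}
f=j^*g+h,\qquad\|g\|_{X^*}\le N,\quad\|h\|_{E^*}\le\varepsilon.
\end{equation}
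Since $j^*B_{X^*}$ is weakly compact, we obtain $\omega(A)\le\kappa(A)$.

By \eqref{eq:AC} it remains to prove that $\wck(A)\ge\kappa(A)$. Let $0<c<\kappa(A)$ and $\delta>0$. By \eqref{eq:seq} and Theorem~\ref{thm:c0}, there are $f_n\in A$ and a contraction $U:c_0\to E$ satisfying \eqref{eq:diag}. That is, $\|U^*f_n-\lambda_ne_n\|_{\ell^1}\le\delta$. Let $\xi_k\in B_{E^{**}}$ be the image under $U^{**}$ of the indicator function of $\{k,k+1,\dots\}$. Then $\operatorname{Re}\xi_k(f_n)\ge c-\delta$ for $n\ge k$. Consequently every weak-star cluster point $\Phi\in E^{***}$ of $(f_n)$ satisfies $\operatorname{Re}\Phi(\xi_k)\ge c-\delta$ for all $k$. On the other hand, $\xi_k(g)\to0$ for each $g\in E^*$, because $U^*g\in\ell^1$. Hence $\dist(\Phi,E^*)\ge c-\delta$.
\end{proof}

Theorem~\ref{thm:sets} is not a consequence of the M-ideal property established in \cite{Perf17}. Indeed, in the spirit of \cite{AT90}, give $\ell^1$ the norm $\alpha\|\cdot\|_1+\|\cdot\|_2$, where $\alpha>0$. This is dual to a norm on $c_0$ in which $c_0$ is an M-ideal in its bidual, since the second term vanishes on $c_0^\perp\subset(\ell^1)^{**}$. The set $A$ of unit vectors has $\wk(A)\le\alpha$, whereas $\omega(A)\ge1$ by the Schur property.

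From Theorem~\ref{thm:sets} and the general inequalities one only obtains $\gamma(T)\le2\kappa(T)$. The factor $2$ is removed by averaging.

\begin{lemma}\label{lem:avg}
Suppose that $(x_n)\subset B_E$ converges weakly in $X$ to $x$, and let $\delta>0$. There are a convex combination $y$ of the $x_n$ and a number $\eta>0$ such that $\|y-x\|_X\le\delta$ and
\[
\|y-y'\|_M\le1+\delta\quad\text{whenever }y'\in B_E\text{ and }\|y'-x\|_X\le\eta.
\]
\end{lemma}
\begin{proof}
Fix an integer $p\ge2/\delta$. By Mazur's theorem and \eqref{eq:ub}, we can successively choose convex combinations $y_1,\dots,y_p$ of the $x_n$ and compact sets $\emptyset=\KK_0\subset\dots\subset\KK_p$ such that $\|y_i-x\|_X\le\delta$ and
\[
\|L(y_i-x)\|_Y\le1/p\ \ (L\in\KK_{i-1}),\qquad\|Ly_i\|_Y\le1/p\ \ (L\notin\KK_i).
\]
Let $y$ be the mean of the $y_i$. Take $\eta$ so small that $\|y'-x\|_X\le\eta$ forces $\|L(y'-x)\|_Y\le1/p$ on $\KK_p$. For such $y'\in B_E$, the number $\|L(y_i-y')\|_Y$ is at most $2/p$ if $L\in\KK_{i-1}$, and at most $1+1/p$ if $L\notin\KK_i$. For a given $L$ this leaves at most one index $i$, for which we use the bound $2$. Averaging gives $\|L(y-y')\|_Y\le1+2/p$.
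\end{proof}

\begin{theorem}\label{thm:main}
For every bounded operator $T:E\to Z$ and every linear isometry $J:Z\to\ell^\infty(\Gamma)$,
\[
\kappa(T)=\gamma(T)=\omega(T^*)=\wk(T^*)=\fix(T)=\|JT\|_w.
\]
\end{theorem}
\begin{proof}
Since $\kappa(T)=\kappa(T^*B_{Z^*})$, Theorem~\ref{thm:sets} gives $\kappa(T)=\omega(T^*)=\wk(T^*)$.

Let $0<c<\kappa(T)$ and $\delta>0$. By \eqref{eq:seq} and Theorem~\ref{thm:c0}, there are $z_n^*\in B_{Z^*}$ and a contraction $U:c_0\to E$ such that \eqref{eq:diag} holds with $f_n=T^*z_n^*$. Taking the supremum over $n$, we find that $\|TUa\|_Z\ge(c-\delta)\|a\|_\infty$. Hence $\fix(T)\ge\kappa(T)$. Next let $s_k=U(e_1+\dots+e_k)\in B_E$. Then $z_n^*(Ts_k)$ lies within $\delta$ of $\lambda_n$ when $n\le k$, and within $\delta$ of $0$ when $n>k$. Along subsequences for which the iterated limits exist, these limits differ by at least $c-2\delta$. Hence $\gamma(T)\ge\kappa(T)$.

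Conversely, let $U:c_0\to E$ be any contraction. Then $jU$ is weakly compact, and therefore compact by the Schur property of $\ell^1$. Thus $\|Ue_n\|_X\to0$, and \eqref{eq:seq} gives $\fix(T)\le\kappa(T)$.

To prove that $\gamma(T)\le\kappa(T)$, assume \eqref{eq:ineq}, and let $(x_n)\subset B_E$ and $(z_m^*)\subset B_{Z^*}$ be such that
\[
\alpha=\lim_n\lim_mz_m^*(Tx_n),\qquad\beta=\lim_m\lim_nz_m^*(Tx_n)
\]
exist. Fix $\delta>0$. Passing to a subsequence, we may assume that $(x_n)$ converges weakly in $X$ to some $x$, and that $|\lim_mz_m^*(Tx_n)-\alpha|\le\delta$ for all $n$. Take $y$ and $\eta$ from Lemma~\ref{lem:avg}. As $y$ is a finite convex combination of the $x_n$, we can fix $m$ so large that
\[
|z_m^*(Ty)-\alpha|\le2\delta,\qquad|\lim_nz_m^*(Tx_n)-\beta|\le\delta.
\]
Mazur's theorem, applied to a sufficiently late tail of $(x_n)$, provides $y'\in B_E$ with $|z_m^*(Ty')-\beta|\le2\delta$ and $\|y'-x\|_X\le\min(\eta,\delta)$. Therefore
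\[
|\alpha-\beta|\le\|T(y-y')\|_Z+4\delta\le2N\delta+\varepsilon(1+\delta)+4\delta.
\]
Letting $\delta\to0$ gives $\gamma(T)\le\varepsilon$, as required.

We now know that the seminorm $\kappa$ vanishes on weakly compact operators, whence $\kappa(T)=\kappa(JT)\le\|JT\|_w$. Finally, assume \eqref{eq:ineq} again, and split each coordinate functional of $JT$ as $j^*g_t+h_t$, $t\in\Gamma$, according to \eqref{eq:split}. The operator $Sx=(g_t(x))_{t\in\Gamma}$ factors through $X$, so it is weakly compact, and $\|JT-S\|\le\varepsilon$.
\end{proof}

When $M_0^{**}=M$ isometrically in the canonical way (Assumption B of \cite{Perf15} ensures this), \eqref{eq:split} shows that \eqref{eq:ineq} passes from $T:M_0\to Z$ to $T^{**}:M\to Z^{**}$ with the same $N$ and $\varepsilon$. This is the quantitative form of \cite[Corollary 3.3]{Perf15}. For operators on $M$ which need not be bitransposes we have the following.

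\begin{corollary}\label{cor:M}
Let $T:M\to Z$ be any bounded operator. Then $\kappa(T|_{M_0})$ is the supremum of those $c\ge0$ for which there is a contraction $U:\ell^\infty\to M$ with $U(c_0)\subset M_0$ and
\[
\|TUa\|_Z\ge c\|a\|_\infty,\quad a\in\ell^\infty.
\]
In particular, if $M_0$ is non-reflexive, then $M$ contains almost isometric copies of $\ell^\infty$.
\end{corollary}
\begin{proof}
The supremum is at most $\fix(T|_{M_0})=\kappa(T|_{M_0})$. For the reverse inequality, argue as in the second paragraph of the preceding proof, using Theorem~\ref{thm:c0} with $F=M$ and $E=M_0$.

If $M_0$ is non-reflexive, the inclusion of $M_0$ in $M$ has $\kappa>0$. Normalizing the sequences in \eqref{eq:seq}, we see that in fact $\kappa=1$. Now take $T$ to be the identity of $M$.
\end{proof}

We always have $\kappa(T)\le\|T\|_w$. Whether this can be reversed is a question about approximation in $E$. The renorming used below is the one familiar from \cite{AT90}, and the averaging is standard in the theory of M-ideals of compact operators; compare \cite{KW95}.

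\begin{proposition}\label{prop:dist}
For $C\ge1$ the following are equivalent.
\begin{itemize}
\item[(a)] $\|T\|_w\le C\kappa(T)$ for every Banach space $Z$ and every bounded $T:E\to Z$.
\item[(b)] For every $\delta>0$ there is a weakly compact $V:E\to E$ such that $\|x-Vx\|_M\le C+\delta$ and $\|x-Vx\|_X\le\delta$ for all $x\in B_E$.
\end{itemize}
If there is a bounded sequence of compact operators $V_n:E\to E$ with $\|j-jV_n\|\to0$, then $\kappa(T)$ equals both $\|T\|_w$ and the essential norm of $T$, for every $T$.
\end{proposition}
\begin{proof}
If (b) and \eqref{eq:ineq} hold, then $\|T-TV\|\le N\delta+\varepsilon(C+\delta)$, which gives (a). Conversely, let $Z$ be $E$ with the equivalent norm $\max(\|x\|_M,N\|x\|_X)$, and let $T:E\to Z$ be the identity. Then $\kappa(T)\le1$, so (a) yields a weakly compact $V$ with $\|T-V\|\le C+\delta$. For $N\ge(C+\delta)/\delta$ this is (b).

For the last statement, let $b=\sup_n\|V_n\|$ and fix $p$. Compact subsets of $M_0$ vanish uniformly as $L\to\infty$. We can therefore choose arbitrarily large $n_1,\dots,n_p$ and compact sets $\emptyset=\KK_0\subset\dots\subset\KK_p$ such that, for all $x\in B_E$,
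\[
\|L(x-V_{n_i}x)\|_Y\le1/p\ \ (L\in\KK_{i-1}),\qquad\|LV_{n_i}x\|_Y\le1/p\ \ (L\notin\KK_i).
\]
As in Lemma~\ref{lem:avg}, the mean $V$ of the $V_{n_i}$ satisfies $\|I-V\|\le1+(1+b)/p$. Thus (b) holds with $C=1$ and with $V$ compact, and then $TV$ is compact as well.
\end{proof}

\section{Examples}\label{sec:examples}
We first record two spaces on which the distance formula is exact. Their realizations as o--O spaces are described in \cite[Section 4]{Perf15}.

\begin{example}
Let $E$ be the little Bloch space, with $X=L_a^2/\C$. Alternatively, let $E=H_v^0$, with $X=L_a^2(v^2\,dA)$, for a positive continuous radial weight $v$ tending to zero at the boundary. The dilations $f\mapsto f(r\,\cdot)$, $r<1$, are compact contractions of $E$. As $r\to1$ they converge to the identity uniformly on $B_E$ and on compact subsets of the disc. The functions in $B_E$ have a common square integrable majorant, so the convergence also holds in $X$, uniformly on $B_E$. By Proposition~\ref{prop:dist}, all the numbers in Theorem~\ref{thm:main} equal the essential norm of $T$, for every operator $T$ on $E$.
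\end{example}

We turn to $M=\BMOA$ and $M_0=\VMOA$, for which $X=H^2/\C$. All functions are normalized by $f(0)=0$. We write $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle$ for the norms and the inner product with respect to normalized arc length, and $\|\cdot\|_*\ge\|\cdot\|_2$ for the M\"obius invariant $\BMOA$-norm. We use three standard facts \cite[Chapter VI]{Garn}. The norm $\|f\|_*$ is equivalent to the supremum of the quadratic mean oscillations of $f$ over arcs. The polynomials are dense in $\VMOA$. Lastly, $|\langle f,g\rangle|\le C\|f\|_*\|g\|_1$ for analytic polynomials $g$. From here on, $C$ denotes absolute constants.

The construction takes place in a copy of the $p=\infty$ analogue of Rosenthal's space $X_p$ \cite{Ros70}; spaces of this kind were found in martingale $VMO$ by M\"uller and Schechtman \cite{MS89}. The obstruction is isolated in the next lemma, whose use of convex means is modelled on Pt\'ak's lemma \cite{Ptak63}.

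\begin{lemma}\label{lem:ptak}
Let $(\mu_i)_{i\ge1}$ be positive weights which, for arbitrarily large integers $n$, take the value $1/n$ infinitely often. To each finite set $S\subset\N$ with $\mu(S)=\sum_{i\in S}\mu_i\le1$ assign an element $w_S\in\ell^\infty$. If the set of all $w_S$ is relatively weakly compact in $\ell^\infty$, then
\[
\sup_S\sum_i\mu_i|1_S(i)-w_S(i)|^2\ge1.
\]
\end{lemma}
\begin{proof}
We may assume that all the sums are finite. Then each $w_S$ tends to zero along every infinite set on which $\mu_i$ is constant. Enumerate the $w_S$ as $w^1,w^2,\dots$, and let $W$ be their weak closure.

Fix $0<\delta<1/2$. Choose integers $\nu_r$ with $\sum_r1/\nu_r\le\delta$ and pairwise disjoint sets $B_r\subset\{i:\mu_i=1/\nu_r\}$ of cardinality $\nu_r$, such that
\[
p_r(w):=\max_{i\in B_r}|w(i)|
\]
satisfies $p_r(w^s)\le1/r$ for $s\le r$. The set $\{w\in\ell^\infty:p_r(w)\to0\}$ is a closed subspace containing every $w^s$, so it contains $W$. Thus $(p_r)$ is a bounded, pointwise null sequence of continuous functions on the weakly compact set $W$. It is weakly null in $C(W)$, and by Mazur's theorem some finite convex combination satisfies $\sum_rt_rp_r\le\delta$ on $W$.

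Let $S$ consist of $\lfloor t_r\nu_r\rfloor$ elements from each $B_r$. Then $1-\delta\le\mu(S)\le1$, and
\[
\sum_{i\in S}\mu_i|w_S(i)|\le\sum_rt_rp_r(w_S)\le\delta.
\]
By the Cauchy--Schwarz inequality,
\[
\Big(\sum_{i\in S}\mu_i|1-w_S(i)|^2\Big)^{1/2}\ge\sum_{i\in S}\mu_i|1-w_S(i)|\ge1-2\delta.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:vmo}
There are constants $c,C>0$ and operators $T_k:\VMOA\to\VMOA$, $k\ge1$, such that
\begin{equation}\label{eq:Tk}
\|T_kf\|_*\le C\|f\|_2+\frac Ck\|f\|_*,\quad f\in\VMOA,
\end{equation}
while $\omega_{\BMOA}(T_kB_{\VMOA})\ge c$. In particular, $\kappa(T_k)\to0$ and $\|T_k\|_w\ge c$.
\end{theorem}
\begin{proof}
The polynomial $P_m(z)=m^{-2}(z+\dots+z^m)^2$ satisfies
\[
\|P_m\|_\infty=1,\qquad\|P_m\|_1=\frac1m,\qquad\frac2{3m}\le\|P_m\|_2^2=\frac{2m^2+1}{3m^3}\le\frac1m.
\]
Fix $k$, and let $(m_i)$ be a sequence of positive integers in which every positive integer occurs infinitely often. Put
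\[
n_i=k^2m_i,\qquad\mu_i=1/n_i,\qquad N_1=1,\qquad N_{i+1}=4n_iN_i,
\]
and
\[
g_i(z)=P_{n_i}(z^{N_i}),\qquad h_i(z)=P_{m_i}(z^{N_i}).
\]
The frequencies of $g_i$ and $h_i$ are multiples of $N_i$ in the interval $[2N_i,N_{i+1}/2]$. In particular, both $(g_i)$ and $(h_i)$ are orthogonal sequences.

Let $(q_i)$ be either of them. We claim that every finite sum $f=\sum_ia_iq_i$ satisfies
\begin{equation}\label{eq:blocks}
\|f\|_*\le C(\|a\|_\infty+\|f\|_2).
\end{equation}
Given an arc $I$ of length $\ell$, let $r$ be the first index with $N_r\ell\ge1$. Write $f=f_1+f_2+f_3$, where the three parts contain the terms with $i\le r-2$, $i=r-1$ and $i\ge r$, respectively. If $f_1$ is present, Bernstein's inequality bounds its derivative on the circle by
\[
\|a\|_\infty\sum_{i\le r-2}N_{i+1}/2\le\|a\|_\infty N_{r-1}\le\|a\|_\infty/\ell.
\]
So $f_1$ varies by at most $\|a\|_\infty$ on $I$. Clearly $|f_2|\le\|a\|_\infty$. The function $f_3(e^{it})$ has period $2\pi/N_r$, whence
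\[
\int_I|f_3|^2\,dt\le(\ell+2\pi/N_r)\|f_3\|_2^2\le(1+2\pi)\ell\|f\|_2^2.
\]
These three estimates prove \eqref{eq:blocks}.

For $f\in\BMOA$ set $\alpha_i(f)=\langle f,g_i\rangle/\|g_i\|_2^2$ and $\beta_i(f)=\langle f,h_i\rangle/\|h_i\|_2^2$. Since $\|P_m\|_1\le\frac32\|P_m\|_2^2$, both $\alpha$ and $\beta$ map $\BMOA$ into $\ell^\infty$ with norm at most $C$. Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\sum_i\mu_i|\alpha_i(f)|^2\le\tfrac32\|f\|_2^2,\qquad\sum_i\mu_i|k\beta_i(f)|^2\le\tfrac32\|f\|_2^2.
\end{equation}
For a polynomial $f$, define $T_kf$ by the finite sum
\[
T_kf=\frac1k\sum_i\alpha_i(f)h_i.
\]
Then $\|T_kf\|_2^2\le\sum_i\mu_i|\alpha_i(f)|^2\le\frac32\|f\|_2^2$, and \eqref{eq:Tk} follows from \eqref{eq:blocks}. By density, $T_k$ extends to an operator on $\VMOA$ satisfying \eqref{eq:Tk}.

For a finite set $S$ with $\mu(S)\le1$, let $f_S=\sum_{i\in S}g_i$. By \eqref{eq:blocks} we have $\|f_S\|_*\le C_1$, an absolute constant. Moreover, $k\beta(T_kf_S)=1_S$. Suppose that $\rho>\omega_{\BMOA}(T_kB_{\VMOA})$. Then there are elements $d_S$ of a fixed weakly compact subset of $\BMOA$ such that $\|T_kf_S-d_S\|_*\le C_1\rho$. The sequences $w_S=k\beta(d_S)$ lie in a weakly compact subset of $\ell^\infty$, and by \eqref{eq:bessel},
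\[
\sum_i\mu_i|1_S(i)-w_S(i)|^2\le\tfrac32\|T_kf_S-d_S\|_2^2\le\tfrac32C_1^2\rho^2.
\]
Lemma~\ref{lem:ptak} shows that $\rho\ge c:=\sqrt{2/3}/C_1$. Finally,
\[
\|T_k\|_w\ge\omega_{\VMOA}(T_kB_{\VMOA})\ge\omega_{\BMOA}(T_kB_{\VMOA})\ge c.\qedhere
\]
\end{proof}

By Theorem~\ref{thm:main}, $\gamma(T_k)=\omega(T_k^*)=\fix(T_k)\le C/k$. Hence $\omega$ and $\gamma$ are inequivalent in $\VMOA$. Furthermore, $\|T_k^*\|_w\ge\|T_k^{**}\|_w\ge\omega(T_k^{**})$, and this stays bounded away from zero since $\VMOA^{**}\simeq\BMOA$. The formula $\|T^*\|_w=\fix(T)$ of \cite{AN26} therefore has no counterpart on $\VMOA$, even up to constants.

Our last example concerns the big spaces. It rests on the invariance of iterated limits under shuffling, an idea from the theory of stable spaces \cite{KM81} which also underlies Kalton's interlacing graphs \cite{Kalt07}. Let $\Delta_k$ be the countable compact space of all sets $y\subset\N$ with at most $k$ elements, in the topology inherited from $\{0,1\}^\N$.

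\begin{lemma}\label{lem:interlace}
For $k\ge2$ there is a set $A_k\subset B_{C(\Delta_k)}$ with $\gamma(A_k)\le2/(k-1)$ and $\omega_{\ell^\infty(\Delta_k)}(A_k)=1$.
\end{lemma}
\begin{proof}
For a finite set $x=\{x_1<\dots<x_r\}\subset\N$, let $\varphi_x(y)$ be the number of open intervals $(x_i,x_{i+1})$, $1\le i<r$, which meet $y$. This is a continuous function on $\Delta_k$, as it depends on only finitely many coordinates. Let $A=\{\varphi_x:|x|=k\}$. These functions take values in $[0,k-1]$, so it suffices to show that $\gamma(A)\le1$ and $\omega_{\ell^\infty(\Delta_k)}(A)\ge(k-1)/2$. We may then take $A_k=\frac2{k-1}A-1$.

Any sequence of $k$-element sets $x$ has a subsequence along which the first $r$ elements form a fixed set $x'$ and the remaining elements tend to infinity, for some $0\le r\le k$. Along this subsequence, $\varphi_x$ converges pointwise to $\varphi_{x'}+1_G$. Here $G=\{y:y\cap(x_r,\infty)\ne\emptyset\}$ if $0<r<k$, and $G=\emptyset$ otherwise. By dominated convergence, the convergence is weak-star in $C(\Delta_k)^{**}$. The limit lies within $1/2$ of the continuous function $\varphi_{x'}+1/2$. Hence $\wck(A)\le1/2$, and $\gamma(A)\le1$ by \eqref{eq:AC}.

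Now suppose that $D\subset\ell^\infty(\Delta_k)$ is weakly compact, and that $\psi_x\in D$ satisfies $\|\psi_x-\varphi_x\|_\infty\le\rho$ for each $k$-element set $x$. Consider a word $w$ consisting of $k$ letters $a$ and $k$ letters $b$. It divides any integers $n_1<\dots<n_{2k}$ into the sets $x=\{n_i:w_i=a\}$ and $y=\{n_i:w_i=b\}$. Fixing a free ultrafilter $\mathcal U$ on $\N$, define
\[
\Psi(w)=\lim_{n_1,\mathcal U}\cdots\lim_{n_{2k},\mathcal U}\psi_x(y).
\]
We claim that, for any initial segment $u$,
\begin{equation}\label{eq:swap}
\Psi(ua^pb^q)=\Psi(ub^qa^p).
\end{equation}
To see this, fix the integers corresponding to $u$. Then $x$ depends on $p$ further variables, and $y$ on $q$ others. The iterated limit of $\psi_x$ in the former variables exists in the weak topology of $D$; call it $\psi$. The iterated limit of the evaluations at $y$ in the latter variables exists in the weak-star topology of $\ell^\infty(\Delta_k)^*$; call it $\Phi$. Taking the two groups of limits in either order produces $\Phi(\psi)$, and \eqref{eq:swap} follows.

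Let $w^i=(ab)^ia^{k-i}b^{k-i}$ for $0\le i\le k$. For $i<k$ and $u=(ab)^ia$, two applications of \eqref{eq:swap} give
\begin{align*}
\Psi(w^{i+1})&=\Psi(ub\,a^{k-i-1}b^{k-i-1})=\Psi(u\,b^{k-i}a^{k-i-1})\\
&=\Psi(u\,a^{k-i-1}b^{k-i})=\Psi(w^i).
\end{align*}
Thus $\Psi(a^kb^k)=\Psi((ab)^k)$. But $\varphi_x(y)=0$ for every pair $(x,y)$ arising from the first word, and $\varphi_x(y)=k-1$ for every pair arising from the second. Therefore $2\rho\ge k-1$.
\end{proof}

\begin{theorem}\label{thm:big}
Let $Z$ be $C[0,1]$, $\ell^\infty$, or any space $M$ for which $M_0$ is non-reflexive. For every $\delta>0$ there is a set $A\subset B_Z$ with $\omega(A)\ge1-\delta$ and $\gamma(A)\le\delta$. For a compact metrizable space $K$, the measures $\omega$ and $\gamma$ are equivalent in $C(K)$ if and only if some derived set of $K$ of finite order is empty.
\end{theorem}
\begin{proof}
Suppose that $R:C(\Delta_k)\to Z$ satisfies $\theta\|f\|\le\|Rf\|\le\|f\|$, where $\theta>0$. Extending the point evaluations by the Hahn--Banach theorem, we obtain $Q:Z\to\ell^\infty(\Delta_k)$ such that $\|Q\|\le1/\theta$ and $QR$ is the inclusion. By Lemma~\ref{lem:interlace},
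\[
\omega_Z(RA_k)\ge\theta,\qquad\gamma(RA_k)\le2/(k-1).
\]
The spaces $C[0,1]$ and $\ell^\infty$ contain every separable Banach space isometrically, so there we may take $\theta=1$. For $M$, Corollary~\ref{cor:M} allows any $\theta<1$. Choosing $k$ large proves the first statement.

For the second we use classical facts about $C(K)$, for which see \cite{Ros03}. Suppose that no derived set of finite order is empty. Then $K$ contains a homeomorphic copy of each $\Delta_k$. This follows from the Mazurkiewicz--Sierpi\'nski classification if $K$ is countable, and otherwise from the fact that $K$ contains a Cantor set. Borsuk's extension theorem then embeds $C(\Delta_k)$ isometrically in $C(K)$, and the argument above applies. In the remaining case $C(K)$ is finite-dimensional or isomorphic to $c_0$. In $c_0$ one has $\omega=\wk$ \cite[Proposition 10.2]{KKS13}, and the conclusion follows from \eqref{eq:AC}.
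\end{proof}

\begin{thebibliography}{99}
\bibitem{AN26} A. Acuaviva and A. B. Nasseri, \emph{Quantifying (non-)weak compactness of operators on AL- and $C(K)$-spaces}, Proc. Edinburgh Math. Soc. 69 (2026), 1088--1143.
\bibitem{AC09} C. Angosto and B. Cascales, \emph{Measures of weak noncompactness in Banach spaces}, Topology Appl. 156 (2009), 1412--1421.
\bibitem{AT90} K. Astala and H.-O. Tylli, \emph{Seminorms related to weak compactness and to Tauberian operators}, Math. Proc. Cambridge Philos. Soc. 107 (1990), 367--375.
\bibitem{CCN26} N. Caro-Montoya, L. M. Casta\~no-Mar\'in and D. N\'u\~nez-Alarc\'on, \emph{Duality of the weak essential norm on spaces of continuous functions}, arXiv:2612.00483.
\bibitem{DU77} J. Diestel and J. J. Uhl, Jr., \emph{Vector measures}, Amer. Math. Soc., 1977.
\bibitem{Garn} J. B. Garnett, \emph{Bounded analytic functions}, revised edition, Springer, 2007.
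\bibitem{HK19} J. Hamhalter and O. F. K. Kalenda, \emph{Measures of weak non-compactness in spaces of nuclear operators}, Math. Z. 292 (2019), 453--471; arXiv:1711.08906.
\bibitem{HKPP20} J. Hamhalter, O. F. K. Kalenda, A. M. Peralta and H. Pfitzner, \emph{Measures of weak non-compactness in preduals of von Neumann algebras and JBW$^*$-triples}, J. Funct. Anal. 278 (2020), 108300.
\bibitem{KKS13} M. Ka\v cena, O. F. K. Kalenda and J. Spurn\'y, \emph{Quantitative Dunford--Pettis property}, Adv. Math. 234 (2013), 488--527.
\bibitem{Kal25} O. F. K. Kalenda, \emph{Quantitative Schur property and measures of weak non-compactness}, Results Math. 80 (2025), 233.
\bibitem{KS15} O. F. K. Kalenda and J. Spurn\'y, \emph{On quantitative Schur and Dunford--Pettis properties}, Bull. Aust. Math. Soc. 91 (2015), 471--486.
\bibitem{Kalt07} N. J. Kalton, \emph{Coarse and uniform embeddings into reflexive spaces}, Q. J. Math. 58 (2007), 393--414.
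\bibitem{KW95} N. J. Kalton and D. Werner, \emph{Property $(M)$, $M$-ideals, and almost isometric structure of Banach spaces}, J. Reine Angew. Math. 461 (1995), 137--178.
\bibitem{KM81} J.-L. Krivine and B. Maurey, \emph{Espaces de Banach stables}, Israel J. Math. 39 (1981), 273--295.
\bibitem{Krul17} H. Kruli\v sov\'a, \emph{Quantification of Pe\l czy\'nski's property (V)}, Math. Nachr. 290 (2017), 2909--2924.
\bibitem{LMN11} J. Laitila, S. Miihkinen and P. J. Nieminen, \emph{Essential norms and weak compactness of integration operators}, Arch. Math. 97 (2011), 39--48.
\bibitem{MS89} P. F. X. M\"uller and G. Schechtman, \emph{On complemented subspaces of $H^1$ and VMO}, Lecture Notes in Math. 1376, Springer, 1989, 113--125.
\bibitem{Perf13} K.-M. Perfekt, \emph{Duality and distance formulas in spaces defined by means of oscillation}, Ark. Mat. 51 (2013), 345--361.
\bibitem{Perf15} K.-M. Perfekt, \emph{Weak compactness of operators acting on o--O type spaces}, arXiv:1405.0502.
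\bibitem{Perf17} K.-M. Perfekt, \emph{On M-ideals and o--O type spaces}, arXiv:1412.5486.
\bibitem{Ptak63} V. Pt\'ak, \emph{A combinatorial lemma on the existence of convex means and its application to weak compactness}, Proc. Sympos. Pure Math. 7, Amer. Math. Soc., 1963, 437--450.
\bibitem{Ros70} H. P. Rosenthal, \emph{On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables}, Israel J. Math. 8 (1970), 273--303.
\bibitem{Ros03} H. P. Rosenthal, \emph{The Banach spaces $C(K)$}, Handbook of the geometry of Banach spaces, Vol. 2, North-Holland, 2003, 1547--1602.
\bibitem{ST08} E. Saksman and H.-O. Tylli, \emph{New examples of weakly compact approximation in Banach spaces}, Ann. Acad. Sci. Fenn. Math. 33 (2008), 429--438.
\end{thebibliography}

\end{document}
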